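\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=1.3in,bottom=1.3in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sph}{\mathbb S^{d}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hemispheres, arcs and geodesic distances]
{Hemispheres, arcs and maximal sums of geodesic distances on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilyk, Dai and Matzke used a Stolarsky principle for hemispheres to find all
$N$-point configurations on the sphere with the largest sum of geodesic
distances. For odd $N$ their proof depends on the Sylvester--Gallai theorem.
We give a self-contained proof which needs no incidence theorem. One lemma
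about arcs settles the even case, and the same lemma, applied to a side of a
smallest triangle, settles the odd case. We also give a short proof of the
corresponding theorem for measures and all positive powers of the distance.
\end{abstract}

\maketitle

\section{Introduction and main results}

A finite set on the sphere can be regarded as well spread out for two
different reasons: its points may be far apart on average, or it may give
each member of a family of test sets about the right share of points. The
first property is measured by an energy, the second by a discrepancy.
Stolarsky \cite{St} discovered that, for the Euclidean distance and spherical
caps, each of these quantities determines the other.

For the geodesic distance the appropriate test sets are hemispheres. Bilyk,
Dai and Matzke \cite{BDM} used this relation to describe all maximizers of
\[
 E(Z)=\frac1{N^2}\sum_{i,j=1}^N d(z_i,z_j),
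 \qquad Z=\{z_1,\dots,z_N\}\subset\sph ,
\]
a problem which goes back to Fejes T\'oth \cite{FT}. Their answer is that
\begin{itemize}
\item[$\circ$] for even $N$, a maximizer consists of antipodal pairs;
\item[$\circ$] for odd $N$, it consists of antipodal pairs and of a maximizer
lying on a single great circle.
\end{itemize}
In this paper we simplify the proof of this theorem and of its counterpart
for measures.

In \S\ref{s.hem} we derive the Stolarsky principle for hemispheres,
Theorem \ref{t.hem}, by a short standard computation.

In \S\ref{s.points} we prove the theorem on finite sets,
Theorem \ref{t.points}. The difficult point is that an odd maximizer without
antipodal pairs lies on a great circle. The proof in \cite{BDM} shows that the
great circle through any two of its points contains a third, quotes the
Sylvester--Gallai theorem on $\mathbb S^2$, and extends that theorem to
$\sph$. Our observation is that one should give the points of $Z$ a plus sign
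and their antipodes a minus sign. Then there is always a signed point
\emph{between} two points of the same sign. Every triangle has two vertices
of the same sign, so every triangle contains a smaller one, and hence there
are no triangles at all.

In \S\ref{s.energy} we find the probability measures which maximize the mean
of $d(x,y)^\delta$ for each $\delta>0$, Theorem \ref{t.energy}. The ideas in
that section come from \cite{BD,BDM,Tan}. Our contribution is to combine them
so that the auxiliary results of those papers are no longer needed.

Throughout, $d\ge1$, $\sigma$ is the uniform probability measure on
$\sph\subset\mathbb R^{d+1}$, and $d(x,y)=\frac1\pi\arccos(x\cdot y)$. We write
$H(x)=\{y\in\sph:\ x\cdot y>0\}$. Points of $Z$ may repeat, and all counts and
decompositions of $Z$ respect multiplicities. We call $Z$ \emph{symmetric} if
$p$ and $-p$ occur in it equally often for every $p$. A measure $\mu$ is
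symmetric if it equals its reflection $\mu^*(A)=\mu(-A)$. For a finite signed
Borel measure $\mu$ and $\delta>0$ we put
\[
 I_\delta(\mu)=\int_{\sph}\int_{\sph}d(x,y)^\delta\,d\mu(x)\,d\mu(y).
\]

\section{The Stolarsky identity for hemispheres}\label{s.hem}

The following identity appears in \cite{BDM}. For finite sets it was found
independently by Skriganov \cite{Skr}.

\begin{theorem}[Stolarsky principle for hemispheres]\label{t.hem}
If $\mu$ is a finite signed Borel measure with $\mu(\sph)=1$, then
\begin{equation}\label{e.hem}
 \int_{\sph}\Big(\mu\big(H(x)\big)-\frac12\Big)^2d\sigma(x)
 =\frac12\Big(\frac12-I_1(\mu)\Big).
\end{equation}
\end{theorem}

\begin{proof}
For a uniformly random $x\in\sph$, the hyperplane $x^\perp$ separates $y$ from
$z$ with probability $d(y,z)$. Indeed, the projection of $x$ to a
two-dimensional subspace containing $y$ and $z$ has uniformly distributed
direction, and the separating directions fill two arcs of length
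$\pi d(y,z)$. Therefore
\[
 \int_{\sph}\Big(\mathbf 1_{H(x)}(y)-\frac12\Big)
 \Big(\mathbf 1_{H(x)}(z)-\frac12\Big)\,d\sigma(x)
 =\frac{1-2d(y,z)}4 .
\]
Integrating against $d\mu(y)\,d\mu(z)$ gives \eqref{e.hem}.
\end{proof}

Given $Z$, call a vector $x\in\mathbb R^{d+1}$ \emph{generic} if
$x\cdot z_i\ne0$ for all $i$, and let
\[
 s(x)=\sum_{i=1}^N\sgn(x\cdot z_i)
 =\#\big(Z\cap H(x)\big)-\#\big(Z\cap H(-x)\big).
\]
For $\mu=\frac1N\sum_i\delta_{z_i}$ and generic $x$ we have
$\mu(H(x))-\frac12=\frac{s(x)}{2N}$. Thus \eqref{e.hem} becomes
\begin{equation}\label{e.finite}
 E(Z)=\frac12-\frac1{2N^2}\int_{\sph}s(x)^2\,d\sigma(x).
\end{equation}

\section{Maximal sums of geodesic distances}\label{s.points}

By a \emph{maximizer} we mean in this section a configuration which maximizes
$E$ among all configurations with the same number of points.

\begin{theorem}[Bilyk, Dai and Matzke \cite{BDM}]\label{t.points}
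Let $d\ge1$, and let $Z$ consist of $N$ points of $\sph$.
\begin{enumerate}[(i)]
\item We always have $E(Z)\le\frac12$.
\item $Z$ is a maximizer if and only if $|s(x)|\le1$ for every generic $x$.
\item For even $N$ the maximum of $E$ is $\frac12$, and the maximizers are
exactly the symmetric configurations.
\item For odd $N$ the maximum of $E$ is $\frac12-\frac1{2N^2}$. The maximizers
are exactly the unions $Z=Z_1\cup Z_2$ in which $Z_1$ is symmetric (possibly
empty), $Z_2$ lies on a great circle, and $E(Z_2)=\frac12-\frac1{2M^2}$,
where $M=\#Z_2$.
\end{enumerate}
\end{theorem}

We first say a few words about earlier work. After Fejes T\'oth \cite{FT},
the problem on $\mathbb S^2$ was treated by Sperling \cite{Sp} for even $N$,
and by Larcher \cite{La} and Nielsen \cite{Ni} for odd $N$; see
\cite[\S3]{BDM} for a reservation about Larcher's argument. The parity
argument for the maximal value is also old, see Kelly \cite{Ke}, and our
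proof of (i) and (ii) follows \cite{BDM}. The new part is the treatment of
equality. The lemma below refines the perturbation of hyperplanes used in
\cite{BDM}. The smallest triangle is borrowed from a well-known competition
problem: a finite two-coloured planar set is collinear if a point of the
other colour lies between any two points of the same colour
\cite[\S3.2]{Ze}.

Define the \emph{charge} of a point $p\in\sph$ and of a set $A\subset\sph$ by
\[
 m(p)=\#\{i:\ z_i=p\}-\#\{i:\ z_i=-p\},\qquad m(A)=\sum_{p\in A}m(p).
\]
By an \emph{arc} we mean a closed arc of a great circle, shorter than a
half-circle. A single point counts as an arc.

\begin{lemma}\label{l.arc}
For every arc $A$ there are generic vectors $x$, $x'$ such that
\[
 s(x)-s(x')=2\,m(A).
\]
\end{lemma}

\begin{proof}
We take a hyperplane through $A$ and tilt it about either end of $A$.

Let $P$ be a two-dimensional subspace containing $A$. Choose $w\in P^\perp$
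with $w\cdot z_i\neq0$ for all $z_i\notin P$. This excludes only finitely many
proper subspaces of $P^\perp$; if $d=1$, then $w=0$. Extend $A$ slightly at
both ends to an open arc $B\subset P$, shorter than a half-circle, whose
closure contains no further points of $Z\cup(-Z)$. Then
\[
 B=\{y\in P\cap\sph:\ u\cdot y>0>v\cdot y\}
\]
for suitable $u,v\in P$, each perpendicular to one endpoint of $B$.

For small $\varepsilon>0$ the vectors $x=w+\varepsilon u$ and
$x'=w+\varepsilon v$ are generic. If $z_i\notin P$, then $x\cdot z_i$ and
$x'\cdot z_i$ both have the sign of $w\cdot z_i$. If $z_i\in P$, they have the
signs of $u\cdot z_i$ and $v\cdot z_i$. So $z_i$ contributes $2$ to
$s(x)-s(x')$ if $z_i\in B$, contributes $-2$ if $z_i\in-B$, and contributes
nothing otherwise. The total is $2m(B)=2m(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.points}]
Part (i) is immediate from \eqref{e.finite}.

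The generic points form an open subset of $\sph$ of full measure, on which
$s$ is locally constant and has the parity of $N$. Hence $\int s^2\,d\sigma$
is at least $0$ for even $N$ and at least $1$ for odd $N$, with equality
exactly when $|s|\le1$ at all generic points. Equality does occur: put
$\lceil N/2\rceil$ points at one pole and the rest at the opposite pole. By
\eqref{e.finite}, this proves (ii) and gives both maximal values.

Let $N$ be even. A symmetric $Z$ has $s=0$, so it is a maximizer. Conversely,
a maximizer has $s=0$ at all generic points. Lemma \ref{l.arc} with $A=\{p\}$
then gives $m(p)=0$ for every $p$, which proves (iii).

Let $N$ be odd, and let $Z$ be a maximizer. By (ii) and Lemma \ref{l.arc},
\begin{equation}\label{e.arc}
 |m(A)|\le1\quad\text{for every arc }A.
\end{equation}
Suppose that the finite set $Y=\{p:\ m(p)\ne0\}$ does not lie on a great
circle. Among its linearly independent triples, choose one, $a,b,c$, whose
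spherical triangle has the least area. Two of the three charges have the same
sign, say $m(a)$ and $m(b)$. Then $|m(a)+m(b)|\ge2$, so by \eqref{e.arc} there
is a point $e\in Y$ in the interior of the side $ab$. But $a,e,c$ are linearly
independent and span a smaller triangle, a contradiction. Thus $Y$ lies on a
great circle.

Removing antipodal pairs from $Z$ until none remain, we obtain
$Z=Z_1\cup Z_2$, where $Z_1$ is symmetric and all points of $Z_2$ belong to
$Y$. Finally, in any decomposition $Z=Z_1\cup Z_2$ with $Z_1$ symmetric, the
configurations $Z$ and $Z_2$ have the same function $s$. By \eqref{e.finite},
$E(Z)=\frac12-\frac1{2N^2}$ is therefore equivalent to
$E(Z_2)=\frac12-\frac1{2M^2}$. This proves both directions of (iv).
\end{proof}

\begin{remark}
The same argument identifies the maximizers on the circle, which
\cite[\S3]{BDM} describes in terms of central angles. An odd configuration
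without antipodal pairs is a maximizer if and only if \emph{its points are
distinct, lie on a great circle, and alternate there with their antipodes}.
For necessity, apply \eqref{e.arc} to single points and to the arcs joining
neighbouring points of $Y$ (the case $N=1$ being trivial). For sufficiency,
note that $s(x)=m(H(x))$ is then a sum of alternating terms $\pm1$.
\end{remark}

\section{The geodesic energy integral}\label{s.energy}

We now pass from finite configurations to arbitrary distributions.

\begin{theorem}[\cite{BDM,BD}]\label{t.energy}
Among Borel probability measures on $\sph$, the maximizers of $I_\delta$ are
\begin{enumerate}[(i)]
\item the measure $\sigma$ alone, if $0<\delta<1$;
\item all symmetric measures, if $\delta=1$;
\item the measures $\frac12(\delta_p+\delta_{-p})$, $p\in\sph$, if $\delta>1$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) were proved in \cite{BDM}, and part (i) in \cite{BD}.
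Both papers rely on Gegenbauer expansions. Tan \cite{Tan} replaced these by
Taylor series and moments, and his proof is the closest to ours. It uses
rotational symmetrization of moment tensors, an induction on the derivatives
of $(\arccos t)^\delta$, and a uniqueness theorem for the moment problem. We
avoid these steps by taking the substitution of series from
\cite[\S3]{BD} and integrating it directly against $\mu-\sigma$. Parts (i) and
(ii) then follow from a single identity. The deduction of (iii) is that of
\cite{BDM}.

\begin{proof}
Let $0<\delta\le1$ and $u=1-2d(x,y)=\frac2\pi\arcsin(x\cdot y)$. The
Maclaurin series
\begin{align*}
 \frac2\pi\arcsin t
 &=\frac2\pi\sum_{k\ge0}\binom{2k}{k}\frac{t^{2k+1}}{4^k(2k+1)},\\
 1-(1-u)^\delta
 &=\delta u+\frac{\delta(1-\delta)}{2!}\,u^2
   +\frac{\delta(1-\delta)(2-\delta)}{3!}\,u^3+\cdots
\end{align*}
hold on $[-1,1]$, and each has non-negative coefficients with sum $1$. So we
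may substitute the first into the second and rearrange, obtaining
\begin{equation}\label{e.series}
 1-\big(2d(x,y)\big)^\delta=\sum_{n\ge1}a_n(x\cdot y)^n,
 \qquad a_n\ge0,\quad\sum_{n\ge1}a_n=1 .
\end{equation}
The term in $u$ makes $a_n>0$ for all odd $n$. If $\delta<1$, the term in
$u^2$ makes $a_n>0$ for all even $n$ as well. If $\delta=1$, the even
coefficients vanish.

Let $\mu$ be a probability measure and $\nu=\mu-\sigma$. Since
$\int d(x,y)^\delta\,d\sigma(y)$ does not depend on $x$, we have
$I_\delta(\nu)=I_\delta(\mu)-I_\delta(\sigma)$. Expand $(x\cdot y)^n$ in
coordinates and integrate the uniformly convergent series \eqref{e.series}
against $d\nu(x)\,d\nu(y)$. As $\nu(\sph)=0$, the result is
\[
 2^\delta\big(I_\delta(\sigma)-I_\delta(\mu)\big)
 =\sum_{n\ge1}a_n\sum_{i_1,\dots,i_n=1}^{d+1}
 \Big(\int_{\sph}x_{i_1}\cdots x_{i_n}\,d\nu(x)\Big)^2 .
\]
Thus $\sigma$ is a maximizer, and $\mu$ is one exactly when it has the same
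moments as $\sigma$ in every degree $n$ with $a_n>0$. Polynomials are dense in
$C(\sph)$, so measures with the same moments in all degrees coincide. For
$\delta<1$ the condition therefore says that $\mu=\sigma$. For $\delta=1$ it
says that the odd moments of $\mu$ vanish. This means that $\mu$ and $\mu^*$
have the same moments, that is, $\mu=\mu^*$.

Now let $\delta>1$. Since $d(x,y)\le1$, Theorem \ref{t.hem} gives
$I_\delta(\mu)\le I_1(\mu)\le\frac12$, and the measures in (iii) attain this
bound. Conversely, suppose $I_\delta(\mu)=\frac12$. Then $d(x,y)\in\{0,1\}$
for $(\mu\times\mu)$-almost all $(x,y)$, so by Fubini's theorem $\mu$ is
carried by some pair $\{p,-p\}$. Also $I_1(\mu)=\frac12$, so $\mu$ is
symmetric by (ii), and the two masses are equal.
\end{proof}

\begin{remark}
By Theorem \ref{t.hem} and part (ii), a probability measure which gives mass
$\frac12$ to almost every hemisphere is symmetric. This is the statement
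obtained in \cite[\S4]{BDM} from the Funk--Hecke formula. Lyons \cite{Ly}
gives another proof, based on the Cram\'er--Wold theorem.
\end{remark}

\end{document}
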